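\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathcal{L}}

\begin{document}
\title[Diffusion of self-interacting Wiener paths]
{An elementary proof of the central limit theorem\\
for self-interacting Wiener paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of Gubinelli's central
limit theorem for Gibbs measures on Brownian increments, including
existence and uniqueness of the measure and non-degeneracy of the
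limit. The theorem is deduced from one covariance inequality for two
adjacent increments. The argument needs one power less of decay in time
than the original, and so applies to the three-dimensional Nelson model
at small coupling.
\end{abstract}

\maketitle

\section{Introduction}
Consider a Brownian path in $\R^d$ weighted by the exponential of the
formal energy
$$
\lambda\iint W(x_t-x_s,t-s)\,ds\,dt .
$$
Such weights describe a quantum particle coupled to a boson field. The
standard example is the ultraviolet regularized Nelson model in $d=3$,
\begin{equation}
\label{eq:nelson}
W(\xi,t)=-(1+|\xi|^2+t^2)^{-1}.
\end{equation}
As only increments enter the energy, one expects diffusive behavior on
large scales.

Betz and Spohn~\cite{BS} proved this for a class of potentials coming
from Gaussian fields. Gubinelli~\cite{Gub}, developing a suggestion of
Spohn~\cite{Spohn}, treated general potentials by regarding the
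increments in consecutive intervals as spins. His central limit theorem
(CLT), Thm.~17 of~\cite{Gub}, assumes that $\nabla_\xi^2W$ decays like
$|t|^{-\alpha}$ with $\alpha>3$, and that either (a) $W$ decays like
$|t|^{-\gamma}$ with $\gamma>3$, or (b) $\lambda$ is small and
$\alpha>4$. Its proof combines Preston's existence theory, two
uniqueness theorems of Dobrushin, an adaptation of K\"unsch's estimates
to strong mixing coefficients, Bolthausen's CLT~\cite{Bolt} and
Malliavin calculus.

Two other methods have appeared since. Mukherjee~\cite{Muk} handles
radial potentials with $\gamma>2$, with no smoothness assumption, by
Markov chains on growing blocks, uniform spectral gaps and entropy
estimates. Betz and Polzer~\cite{BP} use a point process representation
and renewal theory, under quasiconcavity and a growth condition on the
partition function. Neither result contains case~(b).

Here both cases are derived from the inequality
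\begin{equation}
\label{eq:key}
\bigl|\Cov\bigl(\varphi(X_{-m,0}),\psi(X_{0,n})\bigr)\bigr|
\le C(m+n)^{1-\eta},\qquad m,n\ge1,
\end{equation}
where $X_{s,t}$ is the increment over $[s,t]$, the functions
$\varphi,\psi$ are $1$-Lipschitz and $\eta>0$. Applied to exponentials,
\eqref{eq:key} says that characteristic functions almost factorize, and
the CLT follows by a Taylor expansion. Since \emph{any} $\eta>0$ will
do, we need no summable mixing rate, and rough estimates obtained by
iterating the Gibbs kernels suffice. Non-degeneracy comes from Jensen's
inequality. No theorem on Gibbs measures or on dependent variables is
invoked: the outside tools are Prokhorov's theorem, L\'evy's continuity
theorem and the Cameron--Martin formula for a constant drift.

The result, Thm.~\ref{th:main}, needs only $\gamma>2$ in case (a) and
$\alpha>3$ in case (b). It thus covers~\eqref{eq:nelson} at small
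coupling, which the CLTs of~\cite{BS,Gub,Muk} do not. One correction to
the original statement is necessary. The limit is called isotropic
in~\cite{Gub}, but this is false without a symmetry of $W$, and an
asymmetric $W$ can even produce a drift (Remark~\ref{rem:sym}). We
prove the CLT for all $W$, and isotropy under rotation invariance.

The ingredients have well-known origins. Lemma~\ref{lem:energy} and the
interpolation in Lemma~\ref{lem:lip} follow~\cite{Gub}.
Sec.~\ref{sec:a} is a Doeblin argument of the kind used for
one-dimensional systems since Ruelle~\cite{Ruelle}, followed by an $L^2$
estimate and a doubling argument in the manner of
Ibragimov~\cite{Ib1,Ib2}. Sec.~\ref{sec:b} is a weighted form of
Dobrushin's contraction~\cite{Dob} and of the covariance estimates of
Gross, K\"unsch and F\"ollmer~\cite{Gross,Kun,Fol}; K\"unsch also
applied them to a CLT on the lattice. Passing from approximate
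factorization to the CLT is Newman's method~\cite{New}. The lower bound
is a shift argument of Cram\'er--Rao type, and a bound of the same form
for quadratic potentials appears in~\cite{BSS}. Everything we take from
these sources is proved below.

\subsection*{Plan of the paper}
Sec.~\ref{sec:incr} fixes the notation and Sec.~\ref{sec:gibbs}
constructs a Gibbs measure. Uniqueness and~\eqref{eq:key} are obtained
together in Sec.~\ref{sec:uniq}. Sec.~\ref{sec:lower} bounds the
variance from below, and Sec.~\ref{sec:clt} contains the CLT.

\section{Brownian increments}
\label{sec:incr}
Let $\X$ be the vector space of continuous paths $\R\to\R^d$ modulo
constants. We write $X_{st}(x)=x_{st}=x_t-x_s$, and $\mu$ for the law of
Brownian motion on $\X$. For $I=[a,b]$ let $x^I$ be the path which has
the increments of $x$ inside $I$ and is constant on each side of $I$.
Let $\F_I$ be the $\sigma$-field generated by $x^I$, and $\mu_I$ the law
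of $x^I$ under $\mu$. The increments outside $I$ are described by
$x-x^I$.

For $j\in\Z$ we call $x^{[j,j+1]}$ the $j$-th \emph{block} of $x$, and
we put
$$
\|x\|=\sup_{s,t}|x_{st}|,\qquad |x|_j=\|x^{[j,j+1]}\| .
$$
The blocks identify $\X$ with a countable product of separable Banach
spaces, and we use the product topology. If $a<b$ are integers, $I$ is
an \emph{integer interval} and $I^*=\{a,\dots,b-1\}$ indexes its blocks.

For complex functions $\Cov_p(f,g)=p(fg)-p(f)p(g)$. Its modulus is at
most $\|f-c\|_{L^2(p)}\|g-c'\|_{L^2(p)}$ for all constants $c,c'$. For
real $f$ we set $\osc f=\sup f-\inf f$. Constants $C$ may change from
line to line and depend only on $d$, $W$, $\lambda$ and the exponents.

\section{Gibbs measures}
\label{sec:gibbs}
Let $W\in C(\R^d\times\R;\R)$ and $\lambda\in\R$. Grouping the pairs
$(s,t)$ and $(t,s)$ shows that the model depends on $W$ only through
$$
\Phi(\xi,t)=W(\xi,t)+W(-\xi,-t),\qquad t\ge0 .
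$$
We keep the labels of~\cite{Gub} and assume \emph{throughout}:
\begin{itemize}
\item[\textbf{(H1)}]
$\sup_{x\in\X}\int_0^\infty|\Phi(x_{0t},t)|\,dt<\infty$.
\item[\textbf{(H2)}] Uniformly in $x\in\X$, $\xi\in\R^d$ and $r\ge0$,
$$
\iint_{s<0<t}|\Phi(\xi+x_{st},r+t-s)-\Phi(x_{st},r+t-s)|\,ds\,dt
\le C(1+|\xi|).
$$
\item[\textbf{(H4)}] For some $K<\infty$ and $\alpha>3$, the operator
norm of $\nabla_\xi^2\Phi(\xi,t)$ is at most $K(1+t)^{-\alpha}$.
\end{itemize}
In~\cite{Gub} these conditions are written for $W$, and $(H1)$, $(H2)$
are standing assumptions, used on both half-planes $s<t$ and $s>t$.
Adding the two halves gives the conditions above. We use $(H4)$ only
through
\begin{equation}
\label{eq:second}
|\Phi(\xi+\zeta+\zeta',t)-\Phi(\xi+\zeta,t)-\Phi(\xi+\zeta',t)+\Phi(\xi,t)|
\le \frac{K|\zeta||\zeta'|}{(1+t)^{\alpha}} .
\end{equation}

The energy of the increments in $I$ is
$$
H_I(x)=\lambda\iint_{s<t}
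\bigl[\Phi(x_{st},t-s)-\Phi(x_{st}-x^I_{st},t-s)\bigr]\,ds\,dt .
$$
Only pairs for which the interval $(s,t)$ meets $I$ contribute. With
$\bar y=y-y^I$, the Gibbs kernels are
$$
\pi_If(y)=\pi_I(f|y)=\frac1{Z_I(y)}\int f(u+\bar y)\,
e^{-H_I(u+\bar y)}\,\mu_I(du).
$$
This is the specification of~\cite{Gub}, whose energy
$\lambda(U_I+V_I)$ differs from $H_I$ by a constant. For $I\subset J$
the difference $H_J(x)-H_I(x)=H_J(x-x^I)$ does not depend on $x^I$, so
$\pi_J(\pi_If)=\pi_Jf$. A probability $\nu$ is a \emph{Gibbs measure} if
$\nu\pi_I=\nu$ for all $I$. In that case $\pi_I$ is the conditional
expectation given $x-x^I$. By consistency it suffices to check integer
intervals. We abbreviate $\pi_j=\pi_{[j,j+1]}$.

\begin{lemma}
\label{lem:energy}
There is $C_0$, depending only on $\Phi$, such that for $I=[a,b]$
\begin{equation}
\label{eq:energy}
|H_I(x)|\le C_0|\lambda|(1+|I|+|x_{ab}|).
\end{equation}
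\end{lemma}
\begin{proof}
For pairs with an endpoint in $I$, fix that endpoint and integrate over
the other one. By $(H1)$ the total is at most a constant times $|I|$.
The remaining pairs have $s<a$ and $t>b$. For them $x^I_{st}=x_{ab}$ and
$x_{st}-x^I_{st}=x_{sa}+x_{bt}=z_{s-a,t-b}$, where $z$ is obtained from
$x$ by cutting out $I$ and joining the two sides at time $0$. Now apply
$(H2)$ to $z$, with $\xi=x_{ab}$ and $r=|I|$.
\end{proof}

Hence the kernels are well defined. More generally, let
$p\propto e^{-G}\mu_I$ be a probability with $G$ obeying the
bound~\eqref{eq:energy}. Then
\begin{equation}
\label{eq:moment}
p(du)\le M e^{M|u_{ab}|}\mu_I(du),\qquad\text{and so}\qquad
p(\|u\|^2)\le\sigma_I^2 ,
\end{equation}
with finite $M,\sigma_I$ depending only on $d$, $C_0$, $|I|$ and
$\max(1,|\lambda|)$. Put $\sigma=\sigma_{[0,1]}$. Under any Gibbs
measure $\nu$ the increments have all exponential moments and
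$\nu(|x|_j^2)\le\sigma^2$. In particular every Gibbs measure is tempered
in the sense of~\cite{Gub}.

A summable sequence $\ell=(\ell_j)_{j\in\Z}$ of non-negative numbers is
a \emph{Lipschitz bound} for $f:\X\to\mathbb C$ if
$$
|f(x)-f(y)|\le\sum_j\ell_j\,|x-y|_j\qquad\text{for all }x,y\in\X .
$$
Let $\Lip$ be the class of bounded measurable functions which have one.
Let $\kappa_k$ be the integral of $K(1+t-s)^{-\alpha}$ over the pairs
$s<t$ such that $(s,t)$ meets both $[0,1]$ and $[k,k+1]$. Then
$\kappa_k\le C(1+|k|)^{2-\alpha}$, which is summable.

\begin{lemma}
\label{lem:lip}
Let $I$ be an integer interval and let $f\in\Lip$ have Lipschitz bound
$\ell$. Then $\pi_If\in\Lip$, with Lipschitz bound $\ell'_j=0$ for
$j\in I^*$ and
$$
\ell'_j=\ell_j+|\lambda|\sigma_I^2
\Bigl(\sum_{i\in I^*}\ell_i\Bigr)\Bigl(\sum_{i\in I^*}\kappa_{j-i}\Bigr)
\qquad\text{for }j\notin I^* .
$$
\end{lemma}
\begin{proof}
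It suffices to compare $y,z$ with $y^I=z^I=0$. Set
$F(u)=f(u+y)-f(y)$ and $\Delta(u)=H_I(u+z)-H_I(u+y)$.
By the definition of $\ell$ and by~\eqref{eq:second},
$$
|F(u)|\le\|u\|\sum_{i\in I^*}\ell_i,\qquad
|\Delta(u)|\le|\lambda|\,\|u\|
\sum_{i\in I^*}\sum_{j\notin I^*}\kappa_{j-i}|y-z|_j .
$$
For $0\le r\le1$ the probability
$p_r\propto e^{-H_I(u+y)-r\Delta(u)}\mu_I(du)$
satisfies~\eqref{eq:moment}, since its energy is a convex combination of
two energies obeying~\eqref{eq:energy}. As
$\frac d{dr}p_r(F)=-\Cov_{p_r}(F,\Delta)$,
$$
\pi_If(z)-\pi_If(y)
=p_1\bigl(f(\cdot+z)-f(\cdot+y)\bigr)-\int_0^1\Cov_{p_r}(F,\Delta)\,dr .
$$
The first term is at most $\sum_{j\notin I^*}\ell_j|y-z|_j$ in modulus.
Bound the second by Cauchy--Schwarz and~\eqref{eq:moment}.
\end{proof}

\begin{proposition}
\label{prop:exist}
A Gibbs measure exists for every $\lambda$.
\end{proposition}
\begin{proof}
Let $\nu_n=\pi_{[-n,n]}(\cdot|0)$. Under $\nu_n$ either the $j$-th block
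vanishes, or $\nu_n=\nu_n\pi_j$ and its law obeys~\eqref{eq:moment}. So
$(\nu_n)$ is tight, a subsequence converges weakly to some $\nu$, and
$|x|_j$ has mean at most $\sigma$ under all these measures. If
$f\in\Lip$, the bounded continuous function $f(x^{[-k,k]})$ is within
$\sigma\sum_{|j|\ge k}\ell_j$ of $f$ in $L^1$ of each of them. Hence
$\nu_n(f)\to\nu(f)$ along the subsequence. By Lemma~\ref{lem:lip} we may
pass to the limit in $\nu_n(\pi_If)=\nu_n(f)$ for every integer interval
$I$. Since $\Lip$ determines measures, $\nu\pi_I=\nu$.
\end{proof}

\section{Uniqueness}
\label{sec:uniq}
We consider two situations. Case (a) is the condition
\begin{itemize}
\item[\textbf{(H3b)}]
$\sup_\xi|\Phi(\xi,t)|\le C(1+t)^{-\gamma}$ for some $\gamma>2$,
\end{itemize}
with $\lambda$ arbitrary. Case (b) is that of small coupling: for some
$\eta$ with $0<\eta<\min(1,\alpha-3)$,
\begin{equation}
\label{eq:small}
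|\lambda|\sigma^2\sum_k\kappa_k(1+|k|)^\eta\le\tfrac12 .
\end{equation}
The series converges and $\sigma$ is the same for all $|\lambda|\le1$,
so~\eqref{eq:small} holds whenever $|\lambda|$ is small enough.

\begin{theorem}
\label{th:uniq}
In both cases the Gibbs measure $\nu$ is unique. It
satisfies~\eqref{eq:key}, for some $\eta>0$, for all integers $m,n\ge1$
and all bounded $1$-Lipschitz functions
$\varphi,\psi:\R^d\to\mathbb C$.
\end{theorem}

Time translations map Gibbs measures to Gibbs measures. So once
uniqueness is known, $\nu$ is invariant under all of them.

\subsection{Bounded interaction between half-lines: case (a)}
\label{sec:a}
For $J=[a,b]$ write $J_r=[a-r,b+r]$, and let
$$
\beta(r)=|\lambda|\iint_{s<0,\ t>r}\sup_\xi|\Phi(\xi,t-s)|\,ds\,dt
\le C(1+r)^{2-\gamma}.
$$
Under $(H3b)$ the two terms of $H_J$ are separately integrable over the
intervals $(s,t)$ meeting $J$. The second does not depend on $x^J$ and
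can be dropped from the kernel. Suppose that $y$ and $z$ have the same
increments in $[a-r,a]$ and in $[b,b+r]$. Replacing $y$ by $z$ then
affects only those $(s,t)$ which meet $J$ and leave $J_r$, so it changes
the energy by at most $4\beta(r)$. Thus
$\pi_J(\cdot|y)\ge e^{-8\beta(r)}\pi_J(\cdot|z)$ on $\F_J$, and for real
bounded $\F_J$-measurable $f$
\begin{equation}
\label{eq:doeblin}
|\pi_Jf(y)-\pi_Jf(z)|\le\delta(r)\osc f,\qquad
\delta(r)=1-e^{-8\beta(r)} .
\end{equation}
For $r=0$ this holds for all $y,z$, and $\delta(0)<1$.

\medskip\noindent\emph{Uniqueness.}
Let $f$ be $\F_I$-measurable with $0\le f\le1$. Fix an integer $r\ge1$
and put $f_k=\pi_{I_{kr}}f$. With $J=I_{(k+1)r}$ we have
$f_{k+1}=\pi_Jf_k$. By~\eqref{eq:doeblin} for $I_{kr}$, the function
$f_k$ is uniformly within $\delta(r)$ of $x\mapsto f_k(x^J)$. The latter
is $\F_J$-measurable and has oscillation at most $\osc f_k$. Applying
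to it the case $r=0$ of~\eqref{eq:doeblin} gives
$$
\osc f_{k+1}\le\delta(0)\osc f_k+2\delta(r).
$$
After $r$ steps, $\osc f_r\le\delta(0)^r+2\delta(r)/(1-\delta(0))$.
Every Gibbs measure has $\nu(f)=\nu(f_r)$, so
\begin{equation}
\label{eq:tv}
\sup_y|\pi_{I_{r^2}}f(y)-\nu(f)|\le Cr^{2-\gamma},
\end{equation}
with $C$ independent of $I$. Letting $r\to\infty$ proves uniqueness.

\medskip\noindent\emph{The covariance bound.}
Let $p_y$ and $p$ be the restrictions of $\pi_{I_{r^2}}(\cdot|y)$ and
$\nu$ to $\F_I$. The measure $|p_y-p|$ is at most $p_y+p$, and
by~\eqref{eq:tv} its mass is at most $Cr^{2-\gamma}$. For
$F\in L^2(p)$ with $p(F)=0$, Cauchy--Schwarz gives
$$
|p_y(F)|^2\le Cr^{2-\gamma}\bigl(p_y(|F|^2)+p(|F|^2)\bigr).
$$
Integrating against $\nu(dy)$, we get
\begin{equation}
\label{eq:L2}
\|\pi_{I_{r^2}}F\|_{L^2(\nu)}\le Cr^{1-\gamma/2}\|F\|_{L^2(\nu)} .
\end{equation}

Let $s_n^2=\nu(|X_{0n}-\nu(X_{0n})|^2)$, $V_n=n+s_n^2$ and $N=m+n$. Let
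$\varphi,\psi$ be $1$-Lipschitz, possibly unbounded. Replacing
$\psi(X_{0n})$ by $\psi(X_{r^2,r^2+n})$ changes it by at most
$|X_{0,r^2}|+|X_{n,n+r^2}|$, which has $L^2$ norm at most $2\sigma r^2$.
After this replacement we can condition on the increments outside
$I_{r^2}$, where $I=[-m,0]$, and use~\eqref{eq:L2}. Therefore
\begin{equation}
\label{eq:pre}
\begin{split}
\bigl|\Cov_\nu\bigl(\varphi(X_{-m,0}),\psi(X_{0n})\bigr)\bigr|
&\le Cr^{1-\gamma/2}s_ms_n+2\sigma r^2s_m\\
&\le CN^{-\eta}(V_m+V_n).
\end{split}
\end{equation}
In the last step we chose $r=\lceil N^{1/8}\rceil$ and
$\eta=\min(\frac14,\frac{\gamma-2}{16})$, and used
$2N^{1/2}s_m\le N+s_m^2$.

It remains to see that $V_n\le Cn$. Taking coordinate functions for
$\varphi$ and $\psi$ in~\eqref{eq:pre} gives
$V_{m+n}\le(1+CN^{-\eta})(V_m+V_n)$. Every integer in $(2^j,2^{j+1}]$ is
a sum of two integers in $[1,2^j]$. So $M_j=\max_{n\le2^j}V_n/n$
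satisfies $M_{j+1}\le(1+C2^{-j\eta})M_j$ and is bounded.
Now~\eqref{eq:pre} yields~\eqref{eq:key}.\qed

\subsection{Small coupling: case (b)}
\label{sec:b}
Put $w_j=1$ for $j\ge0$ and $w_j=(1+|j|)^{-\eta}$ for $j<0$, so that
$w_j\le w_i(1+|i-j|)^\eta$. We measure Lipschitz bounds by
$$
S(\ell)=\sum_j\ell_j,\qquad S_w(\ell)=\sum_jw_j\ell_j .
$$
By Lemma~\ref{lem:lip}, applying $\pi_i$ replaces $\ell_i$ by $0$ and
adds $|\lambda|\sigma^2\kappa_{j-i}\ell_i$ to every other $\ell_j$.
By~\eqref{eq:small} the new bound $\ell'$ satisfies
\begin{equation}
\label{eq:drop}
S(\ell')\le S(\ell)-\tfrac12\ell_i,\qquad
S_w(\ell')\le S_w(\ell)-\tfrac12w_i\ell_i .
\end{equation}

Given $f\in\Lip$ with bound $\ell$, choose a finite set of indices
carrying at least half of $S(\ell)$, and apply $\pi_i$ once for each $i$
in this set. The $i$-th entry does not decrease before its turn, so this
round lowers $S$ to at most $\frac34S(\ell)$. Repeat with the new bound,
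and so on. We obtain functions $f_0=f$, $f_{k+1}=\pi_{i_k}f_k$ with
bounds $\ell^k$ such that
\begin{equation}
\label{eq:sweep}
S(\ell^k)\to0,\qquad\sum_{k\ge0}w_{i_k}\ell^k_{i_k}\le2S_w(\ell),
\end{equation}
the second property by telescoping~\eqref{eq:drop}.

\medskip\noindent\emph{Uniqueness.}
For any Gibbs measure, $\nu(f_k)=\nu(f)$ and
\begin{equation}
\label{eq:flat}
\nu(|f_k-f_k(0)|)\le\sigma S(\ell^k)\to0 .
\end{equation}
Hence $\nu(f)=\lim_kf_k(0)$, which does not depend on $\nu$.

\medskip\noindent\emph{The covariance bound.}
Take $f=\varphi(X_{-m,0})$, with $\ell$ the indicator of
$\{-m,\dots,-1\}$, and $g=\psi(X_{0n})$. As a function of the $i$-th
block, $g$ is $w_i$-Lipschitz. Conditioning on all blocks but $i_k$ and
using~\eqref{eq:moment},
$$
|\Cov_\nu(f_k-f_{k+1},g)|
=\Bigl|\int\Cov_{\pi_{i_k}(\cdot|y)}(f_k,g)\,\nu(dy)\Bigr|
\le\sigma^2w_{i_k}\ell^k_{i_k}.
$$
By~\eqref{eq:flat}, $\Cov_\nu(f_k,g)\to0$. Summing over $k$
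with~\eqref{eq:sweep} gives
$$
|\Cov_\nu(f,g)|\le2\sigma^2\sum_{j=1}^m(1+j)^{-\eta}\le Cm^{1-\eta},
$$
which implies~\eqref{eq:key}.\qed

\section{Lower bound on the diffusion constant}
\label{sec:lower}
Let $\Sigma_n$ be the covariance matrix of $n^{-1/2}X_{0n}$, and let
$$
A=|\lambda|K\int_0^\infty t^2(1+t)^{-\alpha}\,dt<\infty .
$$

\begin{proposition}
\label{prop:lower}
Under any Gibbs measure $\nu$, and for every $\lambda$ and $n\ge1$, we
have $\Sigma_n\ge(1+A)^{-1}\mathrm{Id}$.
\end{proposition}
\begin{proof}
Let $I=[0,n]$ and $\Lambda(\theta)=\log\nu(e^{\theta\cdot X_{0n}})$. For
$q\in\R^d$ let $h$ be the path with velocity $q$ in $I$ and $0$ outside.
The Cameron--Martin formula reads
$$
\int G(u)\,\mu_I(du)
=\int G(u+h)\,e^{-q\cdot u_{0n}-n|q|^2/2}\,\mu_I(du).
$$
Using it inside $\pi_I$ and integrating against $\nu$, we find
$$
e^{\Lambda(\theta)}=\int
e^{(\theta-q)\cdot x_{0n}+n\theta\cdot q-n|q|^2/2-H_I(x+h)+H_I(x)}\,\nu(dx).
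$$
The exponent is integrable by Lemma~\ref{lem:energy}, so Jensen's
inequality gives
\begin{equation}
\label{eq:jensen}
\Lambda(\theta)\ge(\theta-q)\cdot\nu(X_{0n})+n\theta\cdot q
-\tfrac n2|q|^2-\nu\bigl(H_I(\cdot+h)-H_I\bigr).
\end{equation}
Add the same inequality for $(-\theta,-q)$:
\begin{equation}
\label{eq:sum}
\Lambda(\theta)+\Lambda(-\theta)\ge2n\theta\cdot q-n|q|^2-D(q),
\end{equation}
where $D(q)=\nu\bigl(H_I(\cdot+h)+H_I(\cdot-h)-2H_I\bigr)$. The shifts
do not change $x-x^I$. Moreover $|h_{s,s+t}|\le t|q|$ and
$\int_\R|h_{s,s+t}|\,ds=nt|q|$. So by~\eqref{eq:second}
$$
D(q)\le|\lambda|K\int_0^\infty\!\!\int_\R
\frac{|h_{s,s+t}|^2}{(1+t)^\alpha}\,ds\,dt\le An|q|^2 .
$$
The choice $q=\theta/(1+A)$ yields
$\Lambda(\theta)+\Lambda(-\theta)\ge n|\theta|^2/(1+A)$. As
$\theta\to0$ the left side is
$n\,\theta\cdot\Sigma_n\theta+o(|\theta|^2)$.
\end{proof}

\section{Diffusive behavior}
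\label{sec:clt}

\begin{theorem}
\label{th:main}
Assume $(H1)$, $(H2)$ and $(H4)$ with $\alpha>3$. Suppose that either
\begin{itemize}
\item[(a)] $(H3b)$ holds with $\gamma>2$, or
\item[(b)] $\lambda$ is small enough for~\eqref{eq:small} to hold.
\end{itemize}
Then there is a unique Gibbs measure $\nu$. The limit
$\Sigma=\lim_n\Sigma_n$ exists and $\Sigma\ge(1+A)^{-1}\mathrm{Id}$.
With $v=\nu(X_{01})$, for all $s,t\in\R$,
$$
\eps^{1/2}\bigl(X_{s/\eps,t/\eps}-v(t-s)/\eps\bigr)
\ \Longrightarrow\ \mathcal N(0,|t-s|\Sigma)
\qquad\text{as }\eps\to0 .
$$
If $W$ is even in $t$ or in $\xi$, then $v=0$. If $W$ is radial in
$\xi$, then moreover $\Sigma$ is a positive multiple of the identity.
\end{theorem}

\begin{proof}
Existence and uniqueness are given by Prop.~\ref{prop:exist} and
Thm.~\ref{th:uniq}. Let
$\chi_n(\theta)=\nu(e^{i\theta\cdot(X_{0n}-nv)})$, so that for fixed $n$
\begin{equation}
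\label{eq:taylor}
\chi_n(\theta)=1-\tfrac n2\,\theta\cdot\Sigma_n\theta+o(|\theta|^2),
\qquad\theta\to0 .
\end{equation}
Stationarity and~\eqref{eq:key}, with
$\varphi(\xi)=\psi(\xi)=e^{i\theta\cdot\xi}/|\theta|$, give
\begin{equation}
\label{eq:two}
|\chi_{m+n}(\theta)-\chi_m(\theta)\chi_n(\theta)|
\le C|\theta|^2(m+n)^{1-\eta}.
\end{equation}

Fix $n$ and let $E_j$ be the supremum of
$|\chi_{kn}(\theta)-\chi_n(\theta)^k|/(kn|\theta|^2)$ over $\theta\ne0$
and $1\le k\le2^j$. Then $E_0=0$. If $2^j<k\le2^{j+1}$, write $k=k'+k''$
with $1\le k',k''\le2^j$. Since characteristic functions are bounded by
$1$,
$$
|\chi_{kn}-\chi_n^k|\le|\chi_{kn}-\chi_{k'n}\chi_{k''n}|
+|\chi_{k'n}-\chi_n^{k'}|+|\chi_{k''n}-\chi_n^{k''}| .
$$
By~\eqref{eq:two} it follows that $E_{j+1}\le E_j+C(2^jn)^{-\eta}$.
Summing over $j$,
\begin{equation}
\label{eq:many}
|\chi_{kn}(\theta)-\chi_n(\theta)^k|\le Cn^{-\eta}\,kn|\theta|^2
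\qquad\text{for all }k,n\ge1 .
\end{equation}

Letting $\theta\to0$ in~\eqref{eq:many} shows that
$\|\Sigma_{kn}-\Sigma_n\|\le Cn^{-\eta}$. Exchanging $k$ and $n$, we get
$\|\Sigma_k-\Sigma_n\|\le C(k^{-\eta}+n^{-\eta})$. So $\Sigma$ exists,
and Prop.~\ref{prop:lower} bounds it from below.

Now let $T\to\infty$ through the reals, with $n$ fixed and
$k=\lfloor T/n\rfloor$. The remainder $X_{kn,T}-(T-kn)v$ is bounded in
$L^2$, and by~\eqref{eq:taylor}
$\chi_n(\theta/\sqrt T)^k\to e^{-\theta\cdot\Sigma_n\theta/2}$.
Hence~\eqref{eq:many} gives
$$
\limsup_{T\to\infty}
\Bigl|\nu\bigl(e^{i\theta\cdot(X_{0T}-Tv)/\sqrt T}\bigr)
-e^{-\theta\cdot\Sigma_n\theta/2}\Bigr|\le Cn^{-\eta}|\theta|^2 .
$$
Let $n\to\infty$. By L\'evy's theorem $(X_{0T}-Tv)/\sqrt T$ converges in
law to $\mathcal N(0,\Sigma)$. Stationarity, with $T=|t-s|/\eps$, gives
the stated limit.

Finally, let $R$ be an orthogonal matrix with
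$\Phi(R\xi,t)=\Phi(\xi,t)$. The map $x\mapsto Rx$ sends Gibbs measures
to Gibbs measures, so it preserves $\nu$. Thus $Rv=v$ and
$R\Sigma R^{\mathsf T}=\Sigma$. If $W$ is even in either variable we may
take $R=-\mathrm{Id}$. If $W$ is radial we may take any $R$.
\end{proof}

\begin{remark}
For the Nelson potential~\eqref{eq:nelson} one has
$|\nabla_\xi^kW(\xi,t)|\le C(1+|t|)^{-2-k}$ for $k=0,1,2$. These three
bounds give $(H1)$, $(H2)$ and $(H4)$ with $\alpha=4$, respectively. So
for small $\lambda$ the rescaled increments converge to a centered,
isotropic, non-degenerate Gaussian vector.
\end{remark}

\begin{remark}
\label{rem:sym}
The symmetry assumptions at the end of Thm.~\ref{th:main} cannot simply
be dropped. Let $\rho(t)=\max(1-|t|,0)$ and let $\lambda>0$ be small.
The two potentials below satisfy all the hypotheses, for every $\alpha$
and $\gamma$. For both, $H_{[0,1]}\to0$ uniformly as $\lambda\to0$. Since
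$\mu(\cos X^1_{0t})=e^{-t/2}$, where $X^1$ is the first coordinate, we
have $\nu(\cos X^1_{0t})\ge\frac12$ for $0\le t\le1$.

\emph{Anisotropy.} Let $d=2$ and $W(\xi,t)=\rho(t)\cos\xi^1$. The second
coordinate is a free Brownian motion, so $\Sigma_{22}=1$. For $q$ along
the first axis with $|q|\le1$,
$$
D(q)=-4\lambda\iint_{s<t}\rho(t-s)\,\nu(\cos X^1_{st})\,
(1-\cos h^1_{st})\,ds\,dt\le-cn|q|^2,
$$
with $c\in(0,1)$ independent of $n$. Taking $q=\theta/(1-c)$
in~\eqref{eq:sum} gives $\Sigma_{11}\ge(1-c)^{-1}>1$.

\emph{Drift.} Let $d=1$ and $W(\xi,t)=t\rho(t)\sin\xi$. For $\theta=0$
the right side of~\eqref{eq:jensen} is maximal at $q=0$. Its derivative
therefore vanishes there, which gives
$v=-2\lambda\int_0^1t^2\rho(t)\,\nu(\cos X_{0t})\,dt<0$.
\end{remark}

\end{document}
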